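\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{deff}{Definition}
\newtheorem{propos}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\heading}[1]{\vskip 4mm\begin{center}\large\bf #1\end{center}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\W}{{\cal W}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\int_{\to 0}^{\infty}}

\begin{document}

\begin{center}
{\bf\large The Hypertorsion Formula from a Single Instanton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

The more structure a manifold carries, the more differentials can be
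split off from an exact characteristic form. Chern--Simons theory splits
off one and Bott--Chern theory two. Gerasimov and Kotov \cite{GK} found
that in hyperk\"ahler geometry the number is four. Their main theorem
concerns a family of hyperholomorphic bundles on a compact hyperk\"ahler
manifold. It writes the difference of the two sides of the local families
index theorem as $\frac1{24}dd_Id_Jd_K\beta$ for an explicit hypertorsion
form $\beta$, and it expresses the degree zero part of $\beta$ through
determinants of Laplace operators.

The proof in \cite{GK} extends the method of \cite{BGS}. It uses four
superconnections, shown to have a common square, to differentiate the
Chern form twice in the scale parameter $t$. This leaves a remainder,
which a second round of commutator identities evaluates. The resulting
second order equation in $t$ is then integrated. We know of no other
proof. The sequel \cite{GK2} deals with finite rank bundles in dimension
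four, and \cite{LY,KW} study quaternionic torsion as a numerical
invariant.

The proof given here needs one curvature computation and no
differentiation in $t$. We multiply the base by the quaternion line
$\HH$, couple the action of $Sp(1)$ on spinors to the basic instanton on
$\HH$, and divide the Dirac operator by $\sqrt{1+|w|^2}$, $w\in\HH$.
Every term in the curvature of this superconnection is
$Sp(1)$-invariant. Its Chern form, integrated against $dt/t$, is
therefore closed and invariant. For any such form the components of
degrees zero and four along $\HH$ are tied by a simple identity, and at
$w=0$ this identity is the theorem.

The idea of adding a factor $\HH$ and trading differentials between the
two factors belongs to Gerasimov and Kotov, who modelled it on the
complex case treated by Gillet and Soul\'e \cite{GS}. In \cite{GK} it
serves as motivation: the connection along $\HH$ is flat, and one gets an
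integral over $\HH$ which is neither regularized nor reduced to $\beta$.
Our contribution is the use of the instanton, which replaces that
integral by a value at one point. The instanton is that of \cite{BPST},
in the quaternionic notation of \cite{At}; its classical relation to
$\Delta^2\log(1+|w|^2)$ is recalled in \cite{GK2}. The short argument
for the degree zero part follows \cite{GK}. The analytic input is the
standard heat kernel theory for families, on which \cite{GK} relies too.

The first part of the paper proves the identity for closed invariant
forms. The second constructs the superconnection and derives the theorem.
Appendix A fixes the regularization of integrals, and Appendix B checks
that the universal family satisfies our hypothesis on the curvature.

\heading{Closed invariant forms on hyperk\"ahler products}

A closed form $\omega_0+dx\wedge\psi$ on $B\times{\mathbb R}$ satisfies
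$d^B\psi=\partial_x\omega_0$; this is the source of Chern--Simons forms.
For closed $U(1)$-invariant forms on $B\times{\mathbb C}$ there is a
second order analogue, which leads to Bott--Chern forms. We need the
fourth order one.

On a hyperk\"ahler manifold we identify the complex structures $I,J,K$,
acting on covectors, with the quaternion units. The group $Sp(1)$ of unit
quaternions then acts pointwise on differential forms, with generators
$ad_C$, $C=I,J,K$. The word \emph{invariant} always refers to this group.
Put $d_C=[ad_C,d]$. A closed invariant form is annihilated by all of
$d,d_I,d_J,d_K$.

On $\HH$, with coordinate $w=w^0+w^1I+w^2J+w^3K$, we take the structure
given by left multiplication. Applied to the four components of $dw$, an
element $g\in Sp(1)$ gives
\begin{equation}\label{dw}
 g(dw)=g^{-1}dw,\qquad g(d\bar w)=d\bar w\,g .
\end{equation}
In particular $I,J,K$ send $dw^0$ to $dw^1,dw^2,dw^3$. Let
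$\vol=dw^0\wedge dw^1\wedge dw^2\wedge dw^3$ and
$\Delta_w=\sum_\mu\partial_\mu^2$.

\begin{propos}\label{exchange}
Let $B$ be hyperk\"ahler and let $\omega=\omega_0+\dots+\psi\wedge\vol$
be a closed invariant form on $B\times\HH$, expanded by degree along
$\HH$. Then
$$ d^Bd^B_Id^B_Jd^B_K\,\psi=\Delta_w^2\,\omega_0 . $$
\end{propos}
\proof Each of the four differentials is the sum of a part along $B$ and
a part along $\HH$, and on $\omega$ the two parts are opposite. The parts
along $\HH$ are $\sum_\mu C(dw^\mu)\wedge\partial_\mu$, $C=1,I,J,K$. They
anticommute with each other and with the parts along $B$. In
$d^Bd^B_Id^B_Jd^B_K\,\omega$ replace the rightmost operator by minus its
counterpart along $\HH$, and move it to the far left. The two signs
cancel, so after four such steps
$$ d^Bd^B_Id^B_Jd^B_K\,\omega
   =d^{\HH}d^{\HH}_Id^{\HH}_Jd^{\HH}_K\,\omega . $$
The operator on the right has constant coefficients and symbol
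$\xi\wedge I\xi\wedge J\xi\wedge K\xi=|\xi|^4\vol$, so it equals
$\vol\wedge\Delta_w^2$. Now compare the components of degree four along
$\HH$. $\blacksquare$

\heading{Hypertorsion forms and the basic instanton}

Let $M$ be a compact hyperk\"ahler manifold of dimension $4k$, and let
$B$ be hyperk\"ahler. Let $\W$ be a hyperholomorphic bundle on
$M\times B$, that is, a hermitian bundle with a unitary connection whose
curvature $F$ is an invariant two-form. The universal family of
deformations considered in \cite{GK} is of this kind (Appendix B).

The spinor bundle of $M$ is $S=\bigoplus_{q=0}^{2k}\Lambda^{q,0}M$, graded
by the parity of $q$. Let $D=\sum_i c(e^i)\nabla_{e_i}$ be the Dirac
operator of $S\otimes\W$ along $M$. As is implicit in \cite{GK}, its
kernel is taken to have locally constant dimension. It is then a graded
bundle $\widetilde\W$ on $B$, the index bundle, with the $L^2$-projection
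of the covariant derivative $\nabla^B$ along $B$ as its connection. The
Bismut superconnection of the family and its Chern form are
$$ \A_t=\nabla^B+\sqrt t\,D,\qquad \ch(\A_t)=\Str e^{-\A_t^2}. $$

Since $Sp(1)$ is simply connected, its action on $T^*M$ lifts to the spin
group. This gives an even parallel unitary action $\sigma$ on $S$ with
$\sigma(g)c(\xi)\sigma(g)^{-1}=c(g\xi)$. We write $\sigma_v$,
$v\in\im\HH$, for its generators, which are denoted $ad_v$ in \cite{GK}.
On $\Lambda^{q,0}M$ one has $\sigma_I=\sqrt{-1}\,(q-k)$. For $x\in\HH$
put $D_x=\sum_i c(xe^i)\nabla_{e_i}$. Then
\begin{equation}\label{equiv}
 \sigma(g)D_x\sigma(g)^{-1}=D_{gx},\qquad
 [\sigma_v,D]=D_v,\qquad
 \sigma(g)\sigma_v\sigma(g)^{-1}=\sigma_{gvg^{-1}} .
\end{equation}
We extend $D_x$ and $\sigma_v$ linearly to quaternion valued forms $x$
and $v$. On operator valued forms $Sp(1)$ acts by the algebra
automorphisms
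$\alpha\otimes P\mapsto g(\alpha)\otimes\sigma(g)P\sigma(g)^{-1}$, and
the supertrace is equivariant. Hence a superconnection with invariant
curvature has an invariant Chern form.

\begin{deff}
Put $\rho=1+|w|^2$ and $\theta=-\rho^{-1}dw\,\bar w$. The instanton
superconnection over $B\times\HH$ is
$$ \B_t=\nabla^B+d^{\HH}+\sigma_{\im\theta}+\sqrt{t/\rho}\;D . $$
\end{deff}

\begin{propos}\label{curv}
(i) The curvature $\A_t^2$ is invariant.

(ii) The curvature of $\B_t$ is invariant and equals
\begin{equation}\label{B2}
 \B_t^2=\A_{t/\rho}^2+\sqrt{t/\rho}\;D_\theta
        +\rho^{-2}\sigma_{dw\wedge d\bar w},
\end{equation}
where the first term is $\A_s^2$ evaluated at $s=t/\rho(w)$.
\end{propos}
\proof (i) Put $m(\xi)=\xi\wedge{}$ for $\xi\in T^*B$ and
$m(\xi)=\sqrt t\,c(\xi)$ for $\xi\in T^*M$. As $M$ is scalar flat, the
Lichnerowicz formula gives
$$ \A_t^2=t\,\nabla^*\nabla+\tfrac12\sum_{a,b}F(e_a,e_b)\,m(e^a)m(e^b), $$
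where $\nabla^*\nabla$ is taken along $M$ and $e_a$ is an orthonormal
frame of $M\times B$. The first term is invariant because $\sigma$ is
parallel. The second is invariant because $F$ is invariant and $m$ is
equivariant.

(ii) The operators $\nabla^B$ and $d^{\HH}+\sigma_{\im\theta}$
anticommute. Since $\re\theta=d\log\rho^{-1/2}$, the anticommutator of
$d^{\HH}+\sigma_{\im\theta}$ with $\sqrt{t/\rho}\,D$ is
$\sqrt{t/\rho}\,D_\theta$, by (\ref{equiv}). Since $\re\theta$ is closed
and central, the square of $d^{\HH}+\sigma_{\im\theta}$ is
$\sigma_{d\theta+\theta\wedge\theta}$. Using
$d\rho=d\bar w\,w+\bar w\,dw$ we find
$$ d\theta=\rho^{-1}dw\wedge d\bar w
   -\rho^{-2}dw\wedge(d\bar w\,w+\bar w\,dw)\,\bar w
   =\rho^{-2}dw\wedge d\bar w-\theta\wedge\theta . $$
This proves (\ref{B2}). By (\ref{dw}), the action of $g$ on forms takes
$\theta$ to $g^{-1}\theta$ and $dw\wedge d\bar w$ to
$g^{-1}(dw\wedge d\bar w)g$. By (\ref{equiv}), conjugation by $\sigma(g)$
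undoes both changes. So the last two terms of (\ref{B2}) are invariant,
and the first is invariant by (i). $\blacksquare$

\medskip
We use the following standard facts. Consider a smooth family of Dirac
operators ${\cal D}$ on a compact even-dimensional manifold, with kernels
of locally constant dimension. Let $\nabla$ be the derivative along the
parameter space given by a unitary connection on the underlying graded
bundle, and put $G(t)=\Str\exp(-(\nabla+\sqrt t\,{\cal D})^2)$.
\begin{itemize}
\item[(a)] The form $G(t)$ is closed, and
$G(t)=\ch(\ker{\cal D})+O(t^{-1/2})$ as $t\to\infty$, where the kernel
has the projected connection \cite[\S9.3]{BGV}.
\item[(b)] As $t\to0$ there is an expansion $G(t)\sim\sum_{j\ge-n}G_jt^j$.
This is the heat expansion \cite[Ch.~2]{BGV}, because the part of $G(t)$
of degree $2p$ is $t^{-p}$ times that of
$\Str\exp(-t(\nabla+{\cal D})^2)$.
\end{itemize}
The estimates hold locally uniformly in the parameters, with all
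derivatives. They apply to $\A_t$, and also to $\B_t$, since
$\rho^{-1/2}D$ is the Dirac operator for the metric of $M$ multiplied by
$\rho$. For $\A_t$, fact (a) and Bismut's local index theorem
\cite{B}, \cite[Ch.~10]{BGV} give
\begin{equation}\label{limits}
 \lim_{t\to\infty}\ch(\A_t)=\ch(\widetilde\W),\qquad
 \lim_{t\to0}\ch(\A_t)=\int_M\ch(\W)\widehat A(TM).
\end{equation}
As in \cite{GK}, characteristic forms on $B$ are normalized to be
$(2\pi\sqrt{-1})^p$ times the usual ones in degree $2p$.

By Proposition \ref{curv}(i), $D^2$ commutes with $\sigma$ and so
preserves $q$. Its restriction to $\W$-valued $(q,0)$-forms is the Laplace
operator $\Delta_q$. The regularized integral $\reg$ is defined in
Appendix A.

\begin{theorem}[Gerasimov--Kotov]
The hypertorsion form
$$ \beta=\reg\Phi(t)\,\frac{dt}t,\qquad
   \Phi(t)=\sum_{C=I,J,K}\int_0^1
   \Str\big(\sigma_Ce^{-\tau\A_t^2}\sigma_Ce^{-(1-\tau)\A_t^2}\big)\,d\tau, $$
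is well defined and satisfies
\begin{equation}\label{main}
 \ch(\widetilde\W)-\int_M\ch(\W)\widehat A(TM)
 =\frac1{24}\,d^Bd^B_Id^B_Jd^B_K\,\beta .
\end{equation}
Its part of degree zero is
\begin{equation}\label{zero}
 \beta_0=\reg\sum_{C}\Str\big(\sigma_C^2e^{-tD^2}\big)\frac{dt}t
 =3\log T_h,\qquad
 T_h=\prod_{q=0}^{2k}({\det}'\Delta_q)^{(-1)^qq^2}.
\end{equation}
\end{theorem}

\vspace{3mm}\centerline{\bf Proof of the theorem.}\vspace{3mm}

Denote the left side of (\ref{main}) by $\delta$. By Proposition
\ref{curv} and facts (a), (b),
$$ \omega=\reg\ch(\B_t)\,\frac{dt}t=\omega_0+\dots+\psi\wedge\vol $$
is a closed invariant form on $B\times\HH$. We evaluate both sides of
Proposition \ref{exchange} at $w=0$.

In degree zero along $\HH$ only the first term of (\ref{B2}) contributes.
The scaling rule (\ref{scale}) of Appendix A and the limits
(\ref{limits}) give
$$ \omega_0=\reg\ch(\A_{t/\rho})\,\frac{dt}t
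   =\omega_0|_{w=0}-\delta\log(1+|w|^2). $$
Now $\log(1+|w|^2)=|w|^2-\frac12|w|^4+\cdots$ and
$\Delta_w^2|w|^4=24\cdot8$. Hence
$$ \Delta_w^2\,\omega_0|_{w=0}=96\,\delta . $$

At $w=0$ we have $\theta=0$ and $\rho=1$, so $\B_t^2=\A_t^2+X$ with
$$ X=\sigma_{dw\wedge d\bar w}=-2\sum_C\eta_C\,\sigma_C,\qquad
   \eta_C\wedge\eta_{C'}=2\delta_{CC'}\vol . $$
Here $\eta_I=dw^0\wedge dw^1+dw^2\wedge dw^3$, and $\eta_J,\eta_K$ are
obtained by permuting $1,2,3$ cyclically. The part of $\ch(\B_t)$ of
degree four along $\HH$ is the quadratic term of the Duhamel expansion in
$X$. By cyclicity of the supertrace this term is
$$ \frac12\int_0^1\Str\big(Xe^{-\tau\A_t^2}Xe^{-(1-\tau)\A_t^2}\big)\,d\tau
   =4\,\Phi(t)\wedge\vol . $$
Thus $\Phi$ inherits the asymptotics in (a) and (b), the form $\beta$ is
well defined, and
$$ \psi|_{w=0}=4\beta . $$
Proposition \ref{exchange} now reads
$4\,d^Bd^B_Id^B_Jd^B_K\beta=96\,\delta$, which is (\ref{main}).

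The first equality in (\ref{zero}) holds because $D^2$ commutes with
$\sigma$. For the second, let $E$ be an eigenspace of $D^2$ with nonzero
eigenvalue. Then $\Str_E1=0$, since $D$ is an odd automorphism of $E$, and
$\Str_E\sigma_I=\frac12\Str_E[\sigma_J,\sigma_K]=0$. The three operators
$\sigma_C$ are conjugate under $Sp(1)$, so
$$ \sum_C\Str_E\sigma_C^2=-3\Str_E(q-k)^2=-3\Str_E\,q^2 . $$
Up to a constant coming from $\ker D$, the integrand in (\ref{zero}) is
therefore $-3\sum_q(-1)^qq^2\Tr e^{-t\Delta_q}$. By (\ref{det}) its
regularized integral is $3\log T_h$. $\blacksquare$

\medskip
For example, let $\dim M=4$. The operators $\Delta_0$ and $\Delta_2$ are
conjugate by $\sigma(J)$, and $D$ matches their combined nonzero spectrum
with that of $\Delta_1$. So $T_h=({\det}'\Delta_0)^2$, and the four-form
part of the right side of (\ref{main}) is
$\frac14d^Bd^B_Id^B_Jd^B_K\log{\det}'\Delta_0$, as noted in \cite{GK}.

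\heading{Appendix A: Rescaling of regularized integrals}

Suppose that $G(t)\sim\sum_{j\ge-n}G_jt^j$ as $t\to0$ and that
$G(t)=G_\infty+O(t^{-1/2})$ as $t\to\infty$. Put
$$ \zeta_G(s)=\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)
   \big(G(t)-G_\infty\big)\,t^{s-1}dt,\qquad
   \reg G(t)\,\frac{dt}t=\zeta_G'(0). $$
The second integral converges for $\re s<\frac12$. The first converges for
large $\re s$ and continues meromorphically, with at most a simple pole at
$s=0$, of residue $G_0-G_\infty$. So $\zeta_G$ is holomorphic at zero and
$\zeta_G(0)=G_0-G_\infty$. This is the regularization of \cite{GK}, with
the subtraction of $G_\infty$ made explicit. It kills constants, and
\begin{equation}\label{det}
 \reg\Tr e^{-t\Delta_q}\,\frac{dt}t=-\log{\det}'\Delta_q
\end{equation}
is the definition of the determinant. When the estimates on $G$ hold with
all derivatives in some parameters, $\reg$ commutes with differential
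operators in those parameters.

The function $\zeta_G$ does not depend on the point at which the integral
is cut. Replacing $G(t)$ by $G(t/\rho)$ therefore multiplies it by
$\rho^s$, and differentiation at $s=0$ gives
\begin{equation}\label{scale}
 \reg G(t/\rho)\,\frac{dt}t
 =\reg G(t)\,\frac{dt}t+(G_0-G_\infty)\log\rho .
\end{equation}

\heading{Appendix B: Curvature of the universal bundle}

We recall why the universal family has invariant curvature; for
$\dim M=4$ compare \cite[Theorem 4]{BJ}. Let $B$ be a smooth local moduli
space of irreducible hyperholomorphic connections on a hermitian bundle
$V$ over $M$. A tangent vector at $\nabla$ is represented by an
infinitesimal deformation $a\in\Omega^1(M,{\mathfrak u}(V))$ with
$\nabla^*a=0$. The hyperk\"ahler structure of $B$ \cite[Theorem 6.3]{Ver}
is induced by the action of the quaternions on these one-forms.

The universal connection \cite{AS} restricts to $\nabla$ on the
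corresponding fibre, and its curvature satisfies $F(a,Y)=a(Y)$ for
$Y\in TM$. Hence the component of $F$ along $M$ and the mixed component
are invariant. Taking the divergence along $M$ of the Bianchi identity and
using $\nabla^*a=\nabla^*a'=0$, we get
$$ \nabla^*\nabla\,F(a,a')=-2\sum_i\,[a(e_i),a'(e_i)] . $$
The right side does not change when $(a,a')$ is replaced by $(ga,ga')$. By
irreducibility it determines $F(a,a')$ up to a scalar. This scalar
reflects the freedom to twist $\W$ by a line bundle on $B$, and it is
fixed by the normalization $\int_M\operatorname{tr}F(a,a')\,\vol_M=0$. So
the component of $F$ along $B$ is invariant as well.

\end{document}
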